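\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\les}{\lessapprox}
\newcommand{\ges}{\gtrapprox}

\begin{document}

\title[Power savings for negative discrete moments]{Power savings for negative discrete moments of the derivative of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis, we bound the sum of $|\zeta'(\rho)|^{-2k}$ over the zeros at height about $T$ that lie at distance $\gg 1/\log T$ from all other zeros. For every $k>1/2$ we save a power of $T$ over the bound $T^{k+1/2+\varepsilon}$ of Bui, Florea, and Milinovich. The exponent is at most $22/15$ when $k=1$, at most $k+3/7+o(1)$ as $k\to\infty$, and $1+O((k-1/2)^2)$ as $k\to1/2$. For $0<k\le 1/2$ we prove the conjectured upper bound $T(\log T)^{(k-1)^2}$.
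\end{abstract}

\allowdisplaybreaks
\maketitle

\section{Introduction}

Write $\rho=\beta+i\gamma$ for a non-trivial zero of the Riemann zeta-function. For $k>0$, the moments
\[
J_{-k}(T)=\sum_{T<\gamma\le 2T}|\zeta'(\rho)|^{-2k}
\]
measure how often $\zeta'$ is small at a zero. The conjecture of Gonek \cite{G} and Hejhal \cite{He} is that
\begin{equation}\label{conj}
J_{-k}(T)\asymp T(\log T)^{(k-1)^2}.
\end{equation}
The model of Hughes, Keating, and O'Connell \cite{HKO} supports this for $k<3/2$, and suggests that for larger $k$ some rare zeros must first be removed.

On the Riemann Hypothesis (RH), Kirila \cite{K} proved the upper bound in \eqref{conj} for $k<0$. If the zeros are also simple, the lower bound holds for $k>0$, by work of Heap, Li, and J.~Zhao \cite{HLZ} and of Gao and L.~Zhao \cite{GZ}. An upper bound for $k>0$ requires information on small gaps. We therefore fix $0<c\le1$ and let
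\[
\F=\Big\{\gamma\in(T,2T]:\ \rho \text{ is simple and } |\gamma-\gamma'|\ge \frac{c}{\log T}\text{ for all ordinates }\gamma'\ne\gamma\Big\}.
\]
Bui, Florea, and Milinovich \cite[Theorem 1.1]{BFM} showed on RH that
\begin{equation}\label{old}
\sum_{\gamma\in\F}|\zeta'(\rho)|^{-2k}\ll
\begin{cases}T^{1+\varepsilon},& 0<k\le 1/2,\\ T^{k+\frac12+\varepsilon},& k>1/2.\end{cases}
\end{equation}
We know of no later improvement for this family. The closest work concerns the integral of $|\zeta(\frac12+\alpha+it)|^{-2k}$, studied by Bui and Florea \cite{BF} and by Bui, Florea, and Heycock \cite{BFH}. At $\alpha\asymp1/\log T$ the latter paper obtains the conjectured order for $k<1/2$ and a weaker bound for $k=1/2$. Its result for $k>1/2$ requires much larger $\alpha$.

\subsection{Main results}
We improve both cases of \eqref{old}, with the same family and the same hypothesis.

\begin{thm}\label{big}
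Assume RH. For $k>1/2$ and $\varepsilon>0$ we have
\[
\sum_{\gamma\in\F}|\zeta'(\rho)|^{-2k}\ll T^{\Theta(k)+\varepsilon},
\]
where the exponent $\Theta(k)$, defined in \eqref{Theta} below, satisfies
\begin{align}
\Theta(k)&\le k+\frac12-\min\Big\{\frac{2k-1}{23},\frac1{30}\Big\}&&\text{for all }k>\tfrac12,\label{e1}\\
\Theta(k)&\le k+\frac37+\frac1{14}\Big(\frac8{15}\Big)^j&&\text{for integers }j\ge1\text{ and }k\ge\tfrac12(3^j-1),\label{e2}\\
\Theta(k)&\le 1+(2k-1)^2&&\text{for }\tfrac12<k\le0.5015.\label{e3}
\end{align}
In particular, $\sum_{\gamma\in\F}|\zeta'(\rho)|^{-2}\ll T^{22/15+\varepsilon}$.
\end{thm}

To define the exponent, put
\[
\Delta_0(\theta)=\min\Big\{\frac{\theta^2(1-\theta)}{2+\theta^2},\ \frac{(1-2\theta)^2}{3(2-\theta)}\Big\}\qquad(0<\theta\le\tfrac12).
\]
For $3/7\le\theta\le1/2$ let $\psi_0(\theta)=0$, and for $j\ge1$ let
\begin{equation}\label{psi}
\psi_{j}(\theta)=\frac{\theta\,(3-5\theta+8\psi_{j-1}(\theta))}{6+3\theta},\qquad
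\Delta_j(\theta)=\psi_j(\theta)-(3^j-2)\big(\tfrac12-\theta\big).
\end{equation}
Let $\Delta(\theta)$ be the supremum of those $\Delta_j(\theta)$, $j\ge0$, that are defined. Then
\begin{equation}\label{Theta}
\Theta(k)=1+\sup_{0<\theta\le1/2}\big\{(2k-1)\theta-\Delta(\theta)\big\}.
\end{equation}

In the remaining range, including its endpoint, we reach the order predicted by \eqref{conj}.

\begin{thm}\label{small}
Assume RH. For $0<k\le1/2$ we have
\[
\sum_{\gamma\in\F}|\zeta'(\rho)|^{-2k}\ll T(\log T)^{(k-1)^2}.
\]
\end{thm}

{\sc Remark.} One expects Theorem \ref{small} to hold for all $k>0$. We do not prove this, or even the bound $T^{1+\varepsilon}$, for any $k>1/2$. In our approach that would require a saving $\Delta(\theta)\gg\theta$, and ours is only quadratic for small $\theta$.

\subsection{Overview of the paper}
If $|\zeta'(\rho)|\le T^{-\theta}$, then a sum over the primes up to about $(\log T)^{1/\theta}$ has size about $\log T$ at $\rho$. The mean-value theorem shows that this happens for at most $T^{1-\theta+o(1)}$ zeros, which gives \eqref{old}. We beat this count for every $0<\theta\le1/2$ by taking moments beyond the range of that theorem. This requires bounds for the probability that two long random products of small primes are close together.

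For $\theta<1/2$ we use the large sieve, as in Bombieri--Vinogradov theorems for smooth numbers \cite{FT}. The saving disappears at $\theta=1/2$, which is the case responsible for the exponent $k+1/2$. There we use a sum-product argument. It is an archimedean analogue of the method of Bourgain, Ford, Konyagin, and Shparlinski \cite{BFKS} for smooth numbers in multiplicative subgroups. We bound an additive energy by incidences, following Elekes \cite{E} (see \cite{CO} for a discretised version), and pass from energy to exponential sums as do Heath-Brown and Konyagin \cite{HK}. The incidence theorem is due to Demeter and O'Regan \cite{DO}, and builds on \cite{RW,WW}.

Theorem \ref{small} uses the method of Soundararajan \cite{S} and Harper \cite{Ha}, as do \cite{BF,BFM}. The case $k=1/2$ needs a second-order gain in a tail estimate; a gain of a related kind appears in \cite[Lemma 7.1]{BFH}.

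Section \ref{first} contains the basic inequality for $\zeta'(\rho)$ and the statements of three propositions. The sum-product argument is in Section \ref{flat}. The propositions are proved in Section \ref{props} and the theorems in Section \ref{proofs}.

\section{First steps}\label{first}

Throughout, $T$ is large, $L=\log T$, $e(y)=e^{2\pi iy}$, and $\|y\|$ is the distance from $y$ to the nearest integer. The letter $C$ denotes a constant which may change from line to line. Constants may depend on the fixed parameters, including $c$ and $k$.

\begin{lem}\label{point}
Assume RH. Let $2\le x\le L$, $X=T^{1/x}$ and $u_n=\log n/\log X$. There are complex numbers
\begin{equation}\label{bx}
b_x(p)\ll u_p\big(1+(1-u_p)\log x\big)
\end{equation}
such that, for all $\gamma\in\F$,
\[
\log\frac{L}{|\zeta'(\rho)|}\le x\log x-\Re\sum_{p\le X}\Big(\frac1{p^{\rho}}+\frac1{2p^{2\rho}}\Big)+\Re\sum_{p\le X}\frac{b_x(p)}{p^\rho}+O(x).
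\]
\end{lem}

\begin{proof}
Put $\alpha=1/\log X=x/L$, $v=(\gamma-\gamma')/\alpha$, and $S=\sum_{\gamma'}(1+v^2)^{-1}$, summed over all zeros. The Hadamard product gives
\[
\Re\frac{\zeta'}{\zeta}(\rho+\sigma)=-\frac L2+\sum_{\gamma'}\frac{\sigma}{\sigma^2+(\gamma-\gamma')^2}+O(1)\qquad(0<\sigma\le1).
\]
Subtracting $1/\sigma$ and integrating over $(0,\alpha]$, we obtain, as in \cite{K},
\begin{equation}\label{a1}
\log\frac L{|\zeta'(\rho)|}=-\log|\zeta(\rho+\alpha)|+\frac12\sum_{\gamma'\ne\gamma}\log(1+v^{-2})+O(x).
\end{equation}
The integrated form of \cite[Lemma 1]{S} states that $\log|\zeta(\rho+\alpha)|$ is the real part of
\[
\sum_{n\le X}\frac{\Lambda(n)(1-u_n)}{n^{\rho+\alpha}\log n}-\alpha\frac{\zeta'}{\zeta}(\rho+\alpha)+\alpha\sum_{\rho'}\int_\alpha^\infty\frac{X^{\rho'-\rho-\sigma}}{(\rho'-\rho-\sigma)^2}\,d\sigma+O(1).
\]
The real parts of the second and third terms are $O(x+S)$. In the first term, $(1-u_n)n^{-\alpha}=1+O(u_n)$.

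Let $K(v)=(\sin(v/2)/(v/2))^2$. For $|v|\ge c/x$ we have
\[
\tfrac12\log(1+v^{-2})\le K(v)\log x+O\big((1+v^2)^{-1}\big).
\]
Indeed, $K(v)=1+O(1/x)$ for $|v|\le x^{-1/2}$, we have $K(v)\ge1/2$ for $x^{-1/2}\le|v|\le1$, and the case $|v|\ge 1$ is clear. Also $(1+v^2)^{-1}\ll K(v)+K(v+\pi)$. Hence the zeros contribute at most
\[
\sum_{\gamma'}\big((\log x+C)K(v)+CK(v+\pi)\big)
\]
to \eqref{a1}. For $T/2\le t\le3T$, the explicit formula (see \cite[Lemma 1]{GG}) and Stirling's formula give
\[
\sum_{\gamma'}K\Big(\frac{t-\gamma'}\alpha\Big)=x-2\Re\sum_{n\le X}\frac{\Lambda(n)u_n(1-u_n)}{n^{1/2+it}\log n}+O(1).
\]
We use this at $t=\gamma$ and $t=\gamma+\pi\alpha$. In total, $\Lambda(n)/(n^\rho\log n)$ receives a coefficient $-1+b_x(n)$, with $b_x(n)$ bounded as in \eqref{bx}. The proper prime powers contribute $-\frac12\Re\sum_{p\le X}p^{-2\rho}+O(\log x)$, and the lemma follows.
\end{proof}

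We record some standard inequalities. Since $\F$ is $c/L$-separated, Gallagher's inequality and the mean-value theorem (see \cite[Chapters 1 and 6]{M}) give
\begin{gather}
\sum_{\gamma\in\F}|f(\gamma)|^2\ll\int_0^{3T}\big(L|f(t)|^2+L^{-1}|f'(t)|^2\big)\,dt,\label{gal}\\
\sum_{\gamma\in\F}\Big|\sum_{n\le T}a_nn^{-i\gamma}\Big|^2\ll TL\sum_{n\le T}|a_n|^2.\label{mvt}
\end{gather}
Let $\xi'$ be an independent copy of a real random variable $\xi$, and let $M>0$. The kernel $K$ has Fourier transform supported in $[-1,1]$, and both are non-negative. It follows that
\begin{equation}\label{coll}
\frac1M\int_{-M}^M|\E\, e^{it\xi}|^2\,dt\asymp\PP\big(|\xi-\xi'|\le1/M\big).
\end{equation}
The upper bound for the integral remains true if a weight of modulus at most $1$ is inserted in the expectation. Finally, for integers $H\ge1$, Fej\'er's kernel gives
\begin{equation}\label{fej}
\mathbf 1_{\|y\|\le1/(2H)}\ll\frac1H\sum_{|l|<H}\Big(1-\frac{|l|}H\Big)e(ly).
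\end{equation}

The first two propositions concern the following setting. Fix $0<\theta\le1/2$ and let $T\to\infty$ along any sequence. We write $A\les B$ for $A\le T^{o(1)}B$, uniformly in all parameters that are not fixed. Let $Y=L^{1/\theta+o(1)}$, let $\mathcal P$ be the set of primes in $(Y,2Y]$, and let $|b(p)|\le1$. Suppose that $\mathcal W\subset\F$ satisfies
\begin{equation}\label{large}
\Big|\sum_{p\in\mathcal P}\frac{b(p)}{p^{1/2+i\gamma}}\Big|\ge L^{1-o(1)}\qquad\text{uniformly for }\gamma\in\mathcal W.
\end{equation}

\begin{prop}\label{P0}
If $0<\theta<1/2$, then $|\mathcal W|\les T^{1-\theta-\Delta_0(\theta)}$.
\end{prop}

\begin{prop}\label{Pj}
Assume RH. If $3/7\le\theta\le1/2$ and $j\ge1$ is fixed, then $|\mathcal W|\les T^{1-\theta-\Delta_j(\theta)}$.
\end{prop}

The third proposition is used for Theorem \ref{small}. Let $I_j=(T^{2^{-j-1}},T^{2^{-j}}]$ and
\[
P_j(\gamma)=\sum_{p\in I_j}\frac1{p^\rho},\qquad Q_j(\gamma)=P_j(\gamma)+\sum_{p\in I_j}\frac1{2p^{2\rho}}=P_j(\gamma)+O(1).
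\]
Let $x_0$ be a sufficiently large fixed integer and $x_1=\lceil L/\log L\rceil$. For an integer $x\in[x_0,x_1]$, define the integer $J(x)$ by $2x\le2^{J(x)}<4x$, and put $\eta=(\log x)^{-3/4}$. The primes in $(T^{2^{-J(x)}},X]$ have $u_p>1/4$, so their terms $-p^{-\rho}$ in Lemma \ref{point} may be absorbed into $b_x(p)$. Thus
\begin{equation}\label{split}
\log\frac L{|\zeta'(\rho)|}\le x\log x-\Re\sum_{j\ge J(x)}Q_j(\gamma)+|A_x(\gamma)|+|B_x(\gamma)|+O(x).
\end{equation}
Here $A_x$ and $B_x$ are sums of $p^{-\rho}$, with coefficients bounded as in \eqref{bx}, over $p\le X^{1-\eta}$ and $X^{1-\eta}<p\le X$ respectively. We call $x$ \emph{bad} for $\gamma$ if
\[
|A_x(\gamma)|>x,\quad\text{or}\quad|B_x(\gamma)|>x,\quad\text{or}\quad|P_{J(x)}(\gamma)|>2^{7J(x)/8}.
\]
With $E_\ell(z)=\sum_{0\le s\le\ell}z^s/s!$ and $\ell_j=\lceil20\cdot2^{7j/8}\rceil$, let
\[
\mathcal M_x(\gamma)=\prod_{j\ge J(x)}E_{\ell_j}\big(-kQ_j(\gamma)\big).
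\]
This is a Dirichlet polynomial of length $T^{O(x^{-1/8})}$.

\begin{prop}\label{Pbad}
Assume RH and let $0<k\le1/2$. Then $\sum_{\gamma\in\F}|\mathcal M_{x_0}(\gamma)|^2\ll TL^{1+k^2}$, and for $x_0\le x<x_1$,
\[
\sum_{\substack{\gamma\in\F\\ x\text{ bad for }\gamma}}|\mathcal M_{x+1}(\gamma)|^2\ll TL^{1+k^2}\Big(\frac{C}{x(\log x)^{1/4}}\Big)^x.
\]
\end{prop}

\section{A flattening theorem}\label{flat}

The random variables in this section take finitely many values and depend on $T$. A random positive integer $n$ has \emph{size} $N$ if
\begin{equation}\label{size}
n=NT^{o(1)}\ \text{ always},\qquad\text{and}\qquad\max_a\PP(n=a)\les N^{\theta-1}.
\end{equation}
A positive random variable $U$ is \emph{divisible} if, for each $1\le N\le T$, we can write $U=nU_0$ with $n,U_0$ independent and $n$ of size $N$. It is \emph{$g$-spread} if the ratio of any two of its values is $\les1$ and
\[
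\PP\big(|\log U-u|\le\delta\big)\les\delta^g\qquad(u\in\mathbb R,\ 1/T\le\delta\le1).
\]
Both properties are preserved when $U$ is multiplied by a constant.

\begin{thm}\label{flatten}
Assume RH. Fix $\theta\le1/2$ and $1-\theta\le g\le2/3$, and put
\[
h=\frac{8g-5+3\theta}{6+3\theta}.
\]
If $U,V,W$ are independent and $g$-spread, and $U$ is divisible, then $UVW$ is divisible and $(1-\theta+\theta h)$-spread.
\end{thm}

A set is \emph{$(\delta,s)$-Katz--Tao} if its intersection with each ball of radius $r\ge\delta$ can be covered by $O((r/\delta)^s)$ balls of radius $\delta$. We use the following case of \cite[Theorem 1.3]{DO}, in which both exponents equal $g\in[1/2,1)$.

\emph{Let $\mathbb T$ be a collection of $\delta$-tubes in the unit square whose set of directions is $(\delta,g)$-Katz--Tao, and whose tubes in each direction form a $(\delta,g)$-Katz--Tao set. To each $t\in\mathbb T$ assign a $(\delta,2-2g)$-Katz--Tao set $\mathcal Y(t)$ of squares of the $\delta$-grid that meet $t$. Then, for each $\varepsilon>0$,}
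\begin{equation}\label{DO}
\sum_{t\in\mathbb T}\#\mathcal Y(t)\ll\delta^{-\varepsilon}\big(\delta^{-2g}\,\#\mathbb T\big)^{1/3}\Big(\#\bigcup_{t\in\mathbb T}\mathcal Y(t)\Big)^{2/3}.
\end{equation}

\begin{lem}\label{inc}
Fix $1/2\le g\le2/3$. Let $0<\delta\le1/16$, and let $\mu_1,\mu_2,\mu_3$ be measures on $[1/2,5]$ with $\mu_i(I)\le R|I|^g$ for all intervals $I$ of length at least $\delta$. For every $\mathcal D\subset\delta\mathbb Z$ and $\varepsilon>0$,
\[
\sum_{d\in\mathcal D}(\mu_1\times\mu_2\times\mu_3)\big\{(u,v,z):|uv-z-d|\le9\delta\big\}\ll R^3\delta^{g-\varepsilon}|\mathcal D|^{2/3}.
\]
\end{lem}

\begin{proof}
Put $\lambda=2R\delta^g$. For $\omega\in(0,1)$ take the quantiles of $\mu_i$ at those levels $(m+\omega)\lambda$, $m=0,1,\dots$, that lie below its total mass. An interval $I$ contains at most $1+\mu_i(I)/\lambda$ of these points, so they form a $\delta$-separated $(\delta,g)$-Katz--Tao set. The average over $\omega$ of their counting measure is $\mu_i/\lambda$.

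It therefore suffices to show that, for three such sets $\mathcal U,\mathcal V,\mathcal Z$, the inequality $|uv-z-d|\le9\delta$ has $\ll\delta^{-2g-\varepsilon}|\mathcal D|^{2/3}$ solutions. These are incidences between the points $(u,d)$ and the $O(\delta)$-neighbourhoods of the lines $y=vx-z$. They all lie in a fixed bounded square, which we rescale to the unit square. There are $\ll\delta^{-2g}$ tubes, and they have the structure required in \eqref{DO}. There are $\ll\delta^{-g}|\mathcal D|$ points. A tube contains $O(1)$ points above each $u\in\mathcal U$, so its points form a $(\delta,g)$-Katz--Tao set. Since $g\le2-2g$, \eqref{DO} applies and gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flatten}]
Divisibility and the condition on ratios are clear. Note that $0<h\le11/45<1-g$. Let $1/T\le\delta\le1/16$, larger $\delta$ being trivial, and set
\[
N=\delta^{h-1},\qquad\tau=\delta N^\theta=\delta^{1-\theta+\theta h}.
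\]
We must show that $\PP(|\log(UV/Z)|\le\delta)\les\tau$, where $Z=e^u/W$. Split the ranges of $U$ and $V$ into $O(L)$ dyadic intervals each, and multiply $U,V,Z$ by suitable constants. It is then enough to prove that $\E F(Z)\les\tau$, where
\[
F(z)=\PP\big(U,V\in[1,2],\ |UV-z|\le8\delta\big)
\]
and all values of $U$ and $V$ are $T^{o(1)}$. Let $\nu$ be the distribution of $Z$ restricted to the set where $F(z)>\tau$. It is supported in $[1/2,5]$, and $\E F(Z)\le\tau+\int F\,d\nu$.

\smallskip
\emph{Step 1: the additive energy of $\nu$.} For $d\in\delta\mathbb Z$ let $r(d)=(\nu\times\nu)\{|z_1-z_2-d|\le\delta\}$. We have $F(z_1)>\tau$ on the support of $\nu$. Also, given $z_2$ and $d$, the variable $z_1$ lies in a set of $\nu$-measure $\les\delta^g$. Hence, for any $\mathcal D\subset\delta\mathbb Z$,
\[
\tau\sum_{d\in\mathcal D}r(d)\les\delta^g\sum_{d\in\mathcal D}\int\PP\big(U,V\in[1,2],\ |UV-z_2-d|\le9\delta\big)\,d\nu(z_2)\les\delta^{2g}|\mathcal D|^{2/3},
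\]
by Lemma \ref{inc}. The $i$-th largest value of $r$ is therefore $\les\delta^{2g}\tau^{-1}i^{-1/3}$. Only $O(1/\delta)$ values are non-zero, so $\sum r(d)^3\les(\delta^{2g}/\tau)^3$. As $\sum r(d)\le3$, Cauchy's inequality gives
\[
\nu^{4}\big\{|z_1-z_2-z_3+z_4|\le\delta\big\}\le\sum_dr(d)^2\les(\delta^{2g}/\tau)^{3/2}.
\]
Let $\widehat\nu(y)=\int e(yz)\,d\nu(z)$ and $\nu^*(i)=\sup_{i\le y\le i+1}|\widehat\nu(y)|$. With $f=|\widehat\nu|^2$ we have $\nu^*(i)^4\ll\int_i^{i+1}(|f|^2+|f'|^2)$. Applying \eqref{coll} to $z_1-z_2$, with and without a bounded weight, we find that
\begin{equation}\label{L4}
\sum_{0\le i\le M}\nu^*(i)^4\les\delta^{-1}(\delta^{2g}/\tau)^{3/2}\qquad\text{whenever }M\les1/\delta.
\end{equation}

\smallskip
\emph{Step 2: the integer factor.} Write $U=nU_0$ with $n$ of size $N$, and put $A=1/(U_0V)$. Then $A$ is $g$-spread and independent of $n$, and $A=NT^{o(1)}$. The inequality $|UV-z|\le8\delta$ says that $|n-zA|\le8\delta A$. Let $H$ be the integer part of $1/(32\delta\max A)$.

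If $H=0$, then $\delta^{-h}\les1$, so $\E F(Z)\les\delta^g\le\delta^{1-\theta}\les\tau$ and we are done. Otherwise $H=\delta^{-h}T^{o(1)}$. By \eqref{size} and \eqref{fej},
\[
\int F\,d\nu\les N^{\theta-1}\int\PP\Big(\|zA\|\le\frac1{4H}\Big)\,d\nu(z)\les\tau\,(1+\Sigma),\qquad\Sigma=\sum_{1\le l\le H}\E\,|\widehat\nu(lA)|.
\]
It remains to show that $\Sigma\les1$.

\smallskip
\emph{Step 3: the distribution of $lA$.} Let $w(i)=\sum_{1\le l\le H}\PP(i\le lA<i+1)$. Then $\sum w(i)=H$, and $w$ is supported on $i\les1/\delta$. RH implies the Lindel\"of hypothesis, so Perron's formula gives
\[
\Big|\sum_{l\in I}l^{it}\Big|\les H_1^{1/2}+\frac{H_1}{1+|t|}
\]
for intervals $I\subset[H_1,2H_1)$ with $1\le H_1\le T^2$ and $|t|\le T^2$. Let $w_I$ be the part of $w$ coming from $l\in I$, where $H_1\le H$, and let $M_1=H_1N$. If $A'$ is an independent copy of $A$ and $l,l'\in I$, then $|lA-l'A'|\le1$ implies $|\log(lA/l'A')|\les1/M_1$. Using \eqref{coll} in both directions, we get
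\[
\sum_iw_I(i)^2\les\frac1{M_1}\int_{-M_1}^{M_1}\Big|\sum_{l\in I}l^{it}\Big|^2|\E A^{it}|^2\,dt\les H_1M_1^{-g}+\frac{H_1^2}{M_1}.
\]
The right side increases with $H_1$. Summing over dyadic $I$ and using $h<1-g$, we obtain $\sum w(i)^2\les H\delta^g+H^2\delta\les H\delta^g$. H\"older's inequality and \eqref{L4} now give
\[
\Sigma^4\le\Big(\sum_iw(i)\Big)^2\Big(\sum_iw(i)^2\Big)\sum_{i:\,w(i)\ne0}\nu^*(i)^4\les\delta^{-3h+4g-1-\frac32(1-\theta+\theta h)}.
\]
The exponent is zero by the choice of $h$.
\end{proof}

\section{Proofs of Propositions \ref{P0}, \ref{Pj}, and \ref{Pbad}}\label{props}

We begin with two observations. Let $1\le N\le T^{O(1)}$ and $m=\log N/\log Y+O(1)$. Then $m\ll L/\log L$, so $C^m$ and $Y^{o(m)}$ are $T^{o(1)}$. Let $n=p_1\cdots p_m$, where the $p_i$ are independent and each is uniform on a subset of $\mathcal P$ with at least $|\mathcal P|/4$ elements. We call $n$ a \emph{random product}. It has size $N$ in the sense of \eqref{size}, because
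\[
\PP(n=a)\le m!\,(4/|\mathcal P|)^m\le(4L/|\mathcal P|)^m\les N^{\theta-1}.
\]

Next, suppose that \eqref{large} holds with $\mathcal P$ replaced by each of these subsets. Multiplying the $m$ sums, we find that $|\E\,\beta(n)n^{-i\gamma}|\ges N^{\theta-1/2}$ for $\gamma\in\mathcal W$, where $\beta(n)=\prod_i b(p_i)(Y/p_i)^{1/2}$ has modulus at most $1$. So \eqref{gal} and \eqref{coll} give
\begin{equation}\label{red}
|\mathcal W|\les N^{1-2\theta}\,T\ \PP\big(|\log(n/n')|\le1/T\big),
\end{equation}
where $n'$ is an independent copy of $n$.

\begin{proof}[Proof of Proposition \ref{P0}]
In this proof all random primes are uniform on $\mathcal P$. Define $\kappa,D,H,M$ by
\[
\kappa=\min\Big\{1-\theta,\frac{3(1-2\theta)}{2-\theta}\Big\},\qquad H=D^\kappa,\qquad M^{1-\theta}=D^{1+2\theta}H,\qquad T=\frac{MH}D.
\]
Let $n=p_1\cdots p_m$ and $d$ be independent random products of sizes $M$ and $D$. We shall prove that
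\begin{equation}\label{equi}
\PP\big(\|n/d\|\le\sigma\big)\les1/H\qquad\text{whenever }0<\sigma\les1/H.
\end{equation}
Grant this, and write $n'=ad$ with $a$ of size $T/H$. The event $|\log(n/n')|\le1/T$ implies $|n/d-a|\les1/H$, which determines $a$ from $n$ and $d$. Its probability is therefore $\les(T/H)^{\theta-1}H^{-1}$, and \eqref{red} gives
\[
|\mathcal W|\les M^{1-2\theta}(T/H)^\theta=T^{1-\theta}D^{1-2\theta-(1-\theta)\kappa}.
\]
For the two possible values of $\kappa$, the pair $\big((1-\theta)\kappa-1+2\theta,\ \log T/\log D\big)$ equals
\[
\Big(\theta^2,\ \frac{2+\theta^2}{1-\theta}\Big)\qquad\text{or}\qquad\Big(\frac{(1-2\theta)^2}{2-\theta},\ 3\Big).
\]
So \eqref{equi} implies the proposition.

Given $d$, each $p_i$ divides $d$ with probability at most $\epsilon=L/|\mathcal P|=Y^{\theta-1+o(1)}$. Consider the event that exactly $j$ of the $p_i$ divide $d$, and put $G=Y^j$. Let $s$ be the product of these $j$ primes and $n_0$ the product of the others. Since $\binom mj\epsilon^j\les G^{\theta-1}$, this event contributes
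\[
\les G^{\theta-1}\,\E_d\max_{s\le(2Y)^j}\PP_{n_0}\big((n_0,d)=1,\ \|sn_0/d\|\le\sigma\big)
\]
to \eqref{equi}, where $n_0$ is now a random product of $m-j$ primes. This is acceptable if $G^{1-\theta}>H$. Otherwise put $H_0=\lfloor\min\{HG^{\theta-1},1/(2\sigma)\}\rfloor$, so that $H_0\ge 1$ and $H_0\ges HG^{\theta-1}$. By \eqref{fej}, it suffices to show that
\begin{equation}\label{exps}
\E_d\max_{s\le(2Y)^j}\Big|\sum_{1\le l<H_0}\Big(1-\frac l{H_0}\Big)\E_{n_0}\mathbf 1_{(n_0,d)=1}\,e\Big(\frac{lsn_0}d\Big)\Big|\les1.
\end{equation}

Write $l=l_1l_2$, where $(l_2,d)=1$ and every prime factor of $l_1$ divides $d$. Both $d$ and $l_1$ have $O(L/\log L)$ prime factors, so for each $d$ there are $\les1$ choices of $l_1$. We may suppose that $B\le l_1<2B$ with $1\le B\le H_0$. Put
\[
H_1=\frac{H}{BG^{1-\theta}},\qquad D_1=\frac D{BG}.
\]
Since $\kappa\le1-\theta$, we have $1\le H_1\le D_1^\kappa$.

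Expand the function $y\mapsto e(l_1sy/d)$ on $(\mathbb Z/d\mathbb Z)^*$ in Dirichlet characters, and let $d'=d/(d,l_1s)$. By the evaluation of Gauss sums \cite[Theorem 9.12]{MV}, the coefficient of a character of conductor $q$ vanishes unless $q\mid d'$, and then has modulus at most
\[
\sqrt q/\varphi(d')\les\sqrt q/\max\{q,D_1\}.
\]
Let $\chi$ be the primitive character inducing it. By partial summation, and M\"obius inversion to remove the condition $(l_2,d)=1$, the sum over $l_2$ is $\les S(\chi)$. The expectation over $n_0$ has modulus at most $z(\chi)^{m-j}$. Here
\[
S(\chi)=\max_{y\le H_1}\Big|\sum_{l\le y}\chi(l)\Big|,\qquad z(\chi)=\min\big\{1,\,|\E\,\chi(p)|+\epsilon\big\}.
\]
Moreover $\PP(q\mid d)\les q^{\theta-1}$, since this probability is at most $\epsilon^i$ when $q$ is a product of $i$ primes of $\mathcal P$, and is zero otherwise. Thus \eqref{exps} follows once we show, for $1\le Q\les D$, that
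\begin{equation}\label{goal}
\frac{Q^{\theta-1/2}}{\max\{Q,D_1\}}\,\mathcal S\les1,\qquad\text{where}\quad\mathcal S=\sum_{q\le2Q}\ \sideset{}{^*}\sum_{\chi\bmod q}S(\chi)z(\chi)^{m-j}.
\end{equation}

For $N_i=Y^{m_i}$, the multiplicative large sieve, \eqref{size}, and the divisor bound give
\begin{align*}
\sum_{q\le2Q}\ \sideset{}{^*}\sum_{\chi\bmod q}S(\chi)^2z(\chi)^{2m_1}&\les(Q^2+H_1N_1)H_1N_1^{\theta-1},\\
\sum_{q\le2Q}\ \sideset{}{^*}\sum_{\chi\bmod q}z(\chi)^{2m_2}&\les(Q^2+N_2)N_2^{\theta-1}.
\end{align*}
Here we used $z(\chi)^{2m_i}\les|\E\,\chi(p)|^{2m_i}+N_i^{2\theta-2}$, and removed the maximum in $S(\chi)$ by means of
\[
S(\chi)\le\int_0^1\min\{H_1,\|\omega\|^{-1}\}\Big|\sum_{l\le H_1}\chi(l)e(l\omega)\Big|\,d\omega.
\]
Let $Q_1=\max\{Q,H_1^{1/2}\}$. Choose $m_1+m_2\le m-j$ so that $N_1\le Q_1^2/H_1$, $N_2\le Q_1^2$, and $N_1N_2\ges\min\{Q_1^4/H_1,\,M/G\}$. Since $H_1(M/G)^{\theta-1}\le HM^{\theta-1}=D^{-1-2\theta}$, Cauchy's inequality yields
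\[
\mathcal S\les Q_1^2H_1^{1/2}(N_1N_2)^{(\theta-1)/2}\les Q_1^{2\theta}H_1^{1-\theta/2}+Q_1^2D^{-1/2-\theta}.
\]
If $Q_1^2=H_1$, then $\mathcal S\les H_1^{1+\theta/2}\le D_1$, and \eqref{goal} holds. If $Q_1=Q$, the second term contributes $\les(Q/D)^{1/2+\theta}\les1$ to \eqref{goal}. The first term also contributes $\les1$, because with $\lambda=\min\{1,\frac32-3\theta\}$ we have
\[
\frac{Q^{3\theta-1/2}}{\max\{Q,D_1\}}\le D_1^{-\lambda}\qquad\text{and}\qquad H_1^{1-\theta/2}\le D_1^{\kappa(1-\theta/2)}\le D_1^{\lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pj}]
Assign the primes of $\mathcal P$ independently and uniformly to three classes $\mathcal P_1,\mathcal P_2,\mathcal P_3$. For each $\gamma$, the part of the sum \eqref{large} over $\mathcal P_i$ has mean one third of the whole sum, and variance at most $1$. By Chebyshev's inequality there is an assignment with all $|\mathcal P_i|\ge|\mathcal P|/4$ for which all three parts have modulus at least $L^{1-o(1)}$ for at least half of the $\gamma\in\mathcal W$. We fix it and discard the other $\gamma$.

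Let $m=\lfloor L/(2\log Y)\rfloor$. For $i=1,2,3$, let $a_i,a_i'$ be independent random products of $m$ primes from $\mathcal P_i$, and put
\[
U=a_1a_2,\qquad V=\frac1{a_2'a_3'},\qquad W=\frac{a_3}{a_1'}.
\]
Then $U$ is divisible, and we claim that $U,V,W$ are $(1-\theta)$-spread. Given $\delta$, condition on all but $\lfloor\log(1/\delta)/(2\log Y)\rfloor$ of the primes in each of the two factors. What remains, up to inversion, is a product or quotient of two independent integers of size $\delta^{-1/2}$, made from disjoint sets of primes. Each of its values has probability $\les\delta^{1-\theta}$, and the logarithms of distinct values are $\ges\delta$ apart. This proves the claim.

Let $Z_1=UVW$, and let $Z_{j+1}$ be the product of three independent copies of $Z_j$. By \eqref{psi}, the numbers $g_j=1-\theta+\psi_j(\theta)$ increase from $1-\theta$ to $1-3\theta/(6-5\theta)$. This limit is at most $2/3$ because $\theta\ge3/7$. Theorem \ref{flatten} takes the exponent $g_j$ to $g_{j+1}$, so $Z_j$ is $g_j$-spread by induction.

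Finally, $Z_j=n/n'$, where $n$ and $n'$ are independent, identically distributed random products of size $T^{3^j/2}$. By \eqref{red},
\[
|\mathcal W|\les T^{3^j(1/2-\theta)+1-g_j}=T^{1-\theta-\Delta_j(\theta)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pbad}]
Let $P(\gamma)=\sum_{p\le T}a(p)p^{-\rho}$, and suppose that $\mathcal M_yP^m$ has length at most $T$. We claim that
\begin{equation}\label{joint}
\sum_{\gamma\in\F}|\mathcal M_y(\gamma)|^2|P(\gamma)|^{2m}\ll TL^{1+k^2}C^m\Big(m\sum_p\frac{|a(p)|^2}p+\Big(\sum_p\frac{|a(p)|}p\Big)^2\Big)^m.
\end{equation}
The coefficients of $\mathcal M_y$ are bounded in modulus by those of $\prod_{p\le T}(1-p^{-\rho})^{-k}$. Let the $z_p$ be independent and uniform on the unit circle. By \eqref{mvt} and Parseval's identity, the left side of \eqref{joint} is
\[
\ll TL\ \E\bigg[\prod_{p\le T}\Big|1-\frac{z_p}{\sqrt p}\Big|^{-2k}\ \Big|\sum_p\frac{|a(p)|z_p}{\sqrt p}\Big|^{2m}\bigg].
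\]
The product has mean $\prod_{p\le T}(1+k^2/p+O(p^{-2}))\asymp L^{k^2}$. After normalization it is the density of a probability measure under which the $z_p$ are still independent and have mean $O(p^{-1/2})$. Hoeffding's inequality for this measure gives \eqref{joint}. The case $m=0$ is the first assertion of the proposition.

Now take $y=x+1$. As $x_0$ is large, $\mathcal M_y$ has length at most $T^{1/\log x}$. We treat the three ways of being bad by Markov's inequality and \eqref{joint}, and record the factor multiplying $TL^{1+k^2}$. In each case the length condition holds.

For $A_x$ take $m=\lfloor(1+\eta/2)x\rfloor$. Here $a(p)\ll u_p\log x$ and $\sum_{p\le X}u_p/p\ll1$, so the factor is at most
\[
\Big(\frac{C(\log x)^2}x\Big)^m=x^{-x}\exp\Big(-\tfrac12x(\log x)^{1/4}+O(x\log\log x)\Big).
\]
For $B_x$ take $m=\lfloor x-x/\log x\rfloor$. Here $a(p)\ll(\log x)^{1/4}$. Since $\log X\gg\log L\ge\log x$, Mertens' theorem gives $\sum_{X^{1-\eta}<p\le X}1/p\ll\eta$. The factor is at most
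\[
\Big(\frac C{x(\log x)^{1/4}}\Big)^m\le\Big(\frac{C'}{x(\log x)^{1/4}}\Big)^x.
\]
For $P_{J(x)}$, whose primes are at most $T^{1/(2x)}$, take $m=\lfloor3x/2\rfloor$. The factor is at most $(Cx^{-3/4})^m\le C^{2x}x^{1-9x/8}$. All three bounds are acceptable.
\end{proof}

\section{Proof of Theorems \ref{big} and \ref{small}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{big}]
Let $1/\varepsilon$ be a large integer and let $w\in\{\varepsilon,2\varepsilon,\dots,1\}$. Apply Lemma \ref{point} with $x=wL/\log L$, so that $X=L^{1/w}$ and $x\log x\le wL$. If $|\zeta'(\rho)|^{-1}\ge T^{w+\varepsilon}$, then
\[
\Big|\sum_{p\le X}\frac{b_x(p)-1}{p^\rho}\Big|\ge\frac{\varepsilon L}2.
\]
The coefficients are $O(\log L)$ and do not depend on $\gamma$. Hence, for some power of two $Y\le X$, the zero satisfies \eqref{large} with lower bound $\gg L/(\log L)^2$. Estimating that sum trivially shows that $Y\ge L^{2-o(1)}$. In particular there are no such zeros when $w=1$.

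The zeros with $|\zeta'(\rho)|^{-1}<T^{2\varepsilon}$ contribute $\ll T^{1+4k\varepsilon}L$, and $\Theta(k)\ge1$. The others fall into $O(\log L)$ sets $\mathcal W$, indexed by $w$ and $Y$, on which \eqref{large} holds and $|\zeta'(\rho)|^{-1}<T^{w+2\varepsilon}$. For each $T$ take the set that contributes most. Every sequence $T\to\infty$ has a subsequence on which $w$ is constant and $\log L/\log Y$ tends to some $\theta\in[w,1/2]$. Along it, Propositions \ref{P0} and \ref{Pj} bound the contribution by
\[
T^{2k(\theta+2\varepsilon)+1-\theta-\Delta(\theta)+o(1)}\le T^{\Theta(k)+4k\varepsilon+o(1)}.
\]
As $\varepsilon$ is arbitrary, the moment bound follows.

It remains to estimate $\Theta(k)$. We use that $\Delta\ge0$, and that
\[
\Delta_1(\theta)=\frac{23}6-\frac{2\theta}3-\frac{26}{6+3\theta}
\]
is concave, with $\Delta_1(21/46)>0$, $\Delta_1(11/24)>1/666$ and $\Delta_1(1/2)=1/30$.

For $\theta\le21/46$ we have $(2k-1)\theta-\Delta(\theta)\le(2k-1)(\frac12-\frac1{23})$. On $[21/46,1/2]$ the convex function $(2k-1)\theta-\Delta_1(\theta)$ is largest at an endpoint. This proves \eqref{e1}.

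Next, \eqref{psi} gives $\psi_j(1/2)=\frac1{14}(1-(8/15)^j)$. For $a\le25/7$, the function $\theta(a-5\theta)/(6+3\theta)$ decreases on $[3/7,1/2]$, since its derivative has the sign of $6a-60\theta-15\theta^2$. Taking $a=3+8\psi_{j-1}(1/2)$, we see by induction that $\psi_j(\theta)\ge\psi_j(1/2)$ on this interval. So if $2k-1\ge3^j-2$ and $\theta\ge3/7$, then
\[
(2k-1)\theta-\Delta_j(\theta)\le k-\tfrac12-\psi_j(\tfrac12).
\]
For $\theta<3/7$ and $k\ge1$ we have $(2k-1)\theta\le k-\frac12-\frac1{14}$. This proves \eqref{e2}.

Finally, the first term in $\Delta_0(\theta)$ is at least $\min\{\theta^2/4,1/666\}$, and the second is at least $1/666$ for $\theta\le11/24$. For $\theta\ge11/24$, concavity gives $\Delta_1(\theta)\ge1/666$. Hence $\Delta(\theta)\ge\min\{\theta^2/4,1/666\}$ for all $\theta$. Now $(2k-1)\theta-\theta^2/4\le(2k-1)^2$, and $(2k-1)\theta\le1/666$ when $k\le0.5015$. This proves \eqref{e3}.
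\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
For $x=x_1$ we have $X\le L$, so $A_x$, $B_x$ and all $P_j$ with $j\ge J(x_1)$ are $O(\sqrt L\log L)$. Thus $x_1$ is never bad, and $|P_j(\gamma)|\le2^{7j/8}$ for $j\ge J(x_1)$.

For $\gamma\in\F$, let $y=y(\gamma)$ be the least integer in $[x_0,x_1]$ such that no integer in $[y,x_1]$ is bad for $\gamma$. Since $J(2^{j-1})=j$, we have $|P_j(\gamma)|\le2^{7j/8}$ for all $j\ge J(y)$, and hence $|kQ_j(\gamma)|\le\ell_j/10$. For $|z|\le\ell/10$, estimating the tail of the exponential series gives $|E_\ell(z)|\ge(1-e^{-\ell})|e^z|$. Using \eqref{split} with $x=y$, and $2k\le1$, we deduce that
\[
\Big(\frac L{|\zeta'(\rho)|}\Big)^{2k}\ll(Cy)^y\,|\mathcal M_y(\gamma)|^2.
\]
If $y>x_0$, then $y-1$ is bad for $\gamma$. Proposition \ref{Pbad} therefore gives
\[
L^{2k}\sum_{\gamma\in\F}|\zeta'(\rho)|^{-2k}\ll TL^{1+k^2}\Big(1+\sum_{x\ge x_0}\frac{C^x}{(\log x)^{x/4}}\Big)\ll TL^{1+k^2}.\qedhere
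\]
\end{proof}

\end{document}
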